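\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Qpbar}{\overline{\bQ}_p}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\WD}{\mathrm{WD}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
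\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Adjoint Selmer groups and reciprocity]{Vanishing of adjoint Bloch--Kato Selmer groups by reciprocity at one Taylor--Wiles place}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Thorne proved that the adjoint Bloch--Kato Selmer group of a polarizable, regular algebraic, cuspidal automorphic representation of $\GL_n$ vanishes whenever the associated $p$-adic Galois representation stays irreducible over the cyclotomic tower. We give a short proof under the same hypotheses, with no deformation rings and no patching. An explicit derivation of a Hecke algebra gives a Galois cohomology class ramified above one auxiliary place, to which we apply the reciprocity law.
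\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textbf{Context.} Let $F$ be a CM field with maximal totally real subfield $F^+$, and let $(\pi,\chi)$ be a regular algebraic, cuspidal, polarized automorphic representation of $\GL_n(\bA_F)$, as in \cite[\S 2.1]{BLGGT}. An isomorphism $\iota:\Qpbar\to\bC$ determines a Galois representation $\rho=r_{\pi,\iota}:G_F\to\GL_n(\Qpbar)$. For each complex conjugation $c\in G_{F^+}$ there is a perfect \emph{symmetric} pairing on $\Qpbar^n$ satisfying
\begin{equation}\label{eqn_pairing}
\langle\rho(\gamma)x,\rho(c\gamma c)x'\rangle=(\epsilon^{1-n}r_{\chi,\iota})(\gamma)\langle x,x'\rangle\qquad(\gamma\in G_F);
\end{equation}
see \cite{BC11} and \cite[Theorem 2.1.1]{BLGGT}. Write $X^\dagger$ for the adjoint of a matrix $X$. Letting $c$ act by $X\mapsto-X^\dagger$ makes $\ad\rho$ a representation of $G_{F^+}$. The Bloch--Kato conjecture \cite{BK90} predicts that $H^1_f(F^+,\ad\rho)=0$.

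Taylor--Wiles places have been applied to this problem in two ways. The older one, due to Wiles \cite[Chapter 3]{Wil95}, uses congruences to produce many cohomology classes ramified at the auxiliary places. It was extended by Kisin \cite{Kis04}, and recently by Khare and Patrikis \cite{KP26}. These works treat $\GL_2$, under hypotheses on the residual representation.

For general $n$ the method has been patching. Allen \cite{All16} assumed that the residual image is adequate. Newton and Thorne \cite{NT23}, using ideas of Pan \cite{Pan22}, replaced this by the condition that $\rho(G_{F(\zeta_{p^\infty})})$ is enormous, a condition also imposed in the non-polarized theorem of \cite{AHTW26}. Thorne \cite{Tho22} then showed that irreducibility is enough. We know of no other proof in that generality.

\textbf{Results.} We give a new proof of Thorne's theorem.

\begin{introthm}[Theorem \ref{thm_main}]\label{thm_intro}
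With $F$, $(\pi,\chi)$ and $\iota$ as above, and $p$ any prime, assume that $r_{\pi,\iota}|_{G_{F(\zeta_{p^\infty})}}$ is irreducible. Then $H^1_f(F^+,\ad r_{\pi,\iota})=0$.
\end{introthm}

By duality it suffices to show that every cocycle $\xi$ with class in $H^1_f(F^+,\ad\rho(1))$ is a coboundary. This follows by group theory from the identity
\begin{equation}\label{eqn_key}
\tr\bigl(e_{\sigma,\alpha}\,\xi(\sigma)\bigr)=0\qquad(\sigma\in G_{F(\zeta_{p^\infty})}),
\end{equation}
where $e_{\sigma,\alpha}$ is the projector onto the generalized $\alpha$-eigenspace of $\rho(\sigma)$.

To prove (\ref{eqn_key}) to a given $p$-adic precision, we choose one place $w$ whose Frobenius is close to $\sigma$. Consider automorphic forms on a definite unitary group with parahoric level at $w$ and coefficients in $(\cO/p^N)[y]/(y^2)$, on which a diamond operator acts by $1+y$. They form a free module, so a Hecke operator $t$ has a matrix $t_0+yt_1$. If $f'$ is an eigenvector of all the $t_0$, and $\ell'$ is an eigenfunctional with the same eigenvalues, then
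\[ D(t)=\ell'(t_1f') \]
is a derivation of the Hecke algebra. Its value on the diamond operator is $\ell'(f')$. We construct $f'$ and $\ell'$ from $\pi$ so that this value is the reduction of a non-zero constant independent of $w$ and $N$. Cramer's rule turns $D$ into a Galois cohomology class whose ramification at $w$ is a fixed multiple of $e_{\sigma,\alpha}$. The reciprocity law for its cup product with $\xi$ gives (\ref{eqn_key}).

The formula for $D$ requires no control of the other forms at the auxiliary level, and this is the main source of simplification. We dispense with the pseudodeformation rings of \cite{NT23,Tho22} and the comparison of their tangent spaces with Selmer groups. We also dispense with the modified Selmer groups, the ultrafilter patching and Brochard's freeness criterion. The integral comparison of spherical and parahoric levels by means of the different \cite[\S\S 2--3]{Tho22} is replaced by a count of cosets. Finally, at $w$ we need local-global compatibility only for forms with \emph{non-trivial} nebentypus, so no Steinberg components have to be analysed.

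No result of \cite{NT23} or \cite{Tho22} is used. The deep inputs are ones on which those papers also rest: base change, the Galois representations of definite unitary groups with their local properties, and Liu's theorem on limits of semistable representations. We state them where they are needed.

Several ideas are borrowed. The closest earlier arguments are those of \cite{Wil95,Kis04,KP26}; in particular, Khare and Patrikis detect diamond operators in the cotangent space of a Hecke algebra through their action on automorphic forms. Annihilating an adjoint Selmer group one prime at a time goes back to Flach \cite{Fla92}, and Urban \cite{Urb21} builds adjoint Euler systems out of congruences. The parahoric level and the shape of the ramification at $w$ come from \cite{Tho12,Tho22}. Propositions \ref{prop_ramified}, \ref{prop_trace} and \ref{prop_span} have counterparts in \cite[\S\S 3--4]{Tho22}, and are proved here in full. The appeal to Liu's theorem follows \cite{NT23}. The formula for $D$ is the classical one for the first variation of an eigenvalue.

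\textbf{Organization of this paper.} In \S\ref{sec_algebra} we record two algebraic identities, and in \S\ref{sec_hecke} two facts about parahoric Hecke operators. In \S\ref{sec_image} we show that (\ref{eqn_key}) forces $\xi$ to be a coboundary. The Galois cohomology we need is in \S\ref{sec_cohomology}. Theorem \ref{thm_intro} is proved in \S\ref{sec_main}.

\textbf{Notation.} The letter $E$ denotes a finite extension of $\bQ_p$ in $\Qpbar$, with ring of integers $\cO$. We put $\cO_m=\cO/p^m\cO$ and write $\cO_m[y]$ for the ring of dual numbers, so that $y^2=0$. Smooth complex representations are regarded as $\Qpbar$-representations using $\iota$.

The cyclotomic character is $\epsilon$. We fix a basis of $\bZ_p(1)$, so that a Tate twist changes only the Galois action. Galois representations and cocycles are continuous.

For a finite place $w$ of $F$ we write $\varpi_w$, $k(w)$, $q_w$ and $I_{F_w}$ for a uniformizer, the residue field, its order and the inertia group. Frobenius elements are geometric, and correspond to uniformizers under the Artin map $\Art$. We write $\rec^T(\mu)=\rec(\mu\otimes|\det|^{(1-n)/2})$ for the Tate-normalized local Langlands correspondence for $\GL_n$, and $\WD(\cdot)^{F\text{-}ss}$ for the Frobenius-semisimple Weil--Deligne representation of a local Galois representation.

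\section{Two computations}\label{sec_algebra}

The first computation will produce eigenvectors.

\begin{lemma}\label{lem_factor}
Let $C$ be a commutative ring, let $\alpha\in C$, and put $h_2=(X-\alpha)^k$ with $k\geq1$. Suppose that $H_1H_2=h_1h_2$ in $C[X]$, where $H_2$ is monic of degree $k$. Then $b=H_1(\alpha)^k$ satisfies $bH_1=bh_1$ and $bH_2=bh_2$.
\end{lemma}
\begin{proof}
The polynomial $(H_1(\alpha)-H_1)^k$ is divisible by $h_2$ and congruent to $b$ modulo $H_1$. Multiplying it by $H_2$ shows that $h_2$ divides $bH_2$. Thus the monic polynomial $h_2$ divides $b(H_2-h_2)$, which has smaller degree and so is zero. Now $bH_1h_2=bH_1H_2=bh_1h_2$, and we can cancel $h_2$.
\end{proof}

The second will produce cocycles. It is an integral form of the usual recovery of a representation from its trace form. Let $\Gamma$ be a group, and let $\rho:\Gamma\to\GL_n(\cO)$ be absolutely irreducible over $E$. By Burnside's theorem the ring
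\[ \cR=\cO[\rho(\Gamma)]\subset M_n(\cO) \]
is free of rank $n^2$ over $\cO$. For $x\in\cR$ let $R(x)\in\End_\cO(\cR)$ be left multiplication by $x$, and abbreviate $R(\rho(\gamma))$ to $R(\gamma)$. Then $R\otimes E\cong(\rho\otimes E)^{\oplus n}$ and $\tr R(x)=n\tr x$.

By Nakayama's lemma we can choose $\gamma_1,\dots,\gamma_{n^2}\in\Gamma$ whose images form a basis of $\cR$. We use it to identify $\End_\cO(\cR)$ with $M_{n^2}(\cO)$, and set
\[ \delta=\det\bigl(\tr\rho(\gamma_i\gamma_j)\bigr)_{i,j}\in\cO-\{0\}. \]

\begin{proposition}\label{prop_cramer}
Let $\bT\subset\widetilde{\bT}$ be commutative $\cO$-algebras, and let $\trho:\Gamma\to\GL_n(\widetilde{\bT})$ be a homomorphism with trace in $\bT$. Let $A$ be the image of $\bT[\Gamma]$ in $M_n(\widetilde{\bT})$. Suppose given $m\geq1$ and $\cO$-linear maps $\theta,D:\bT\to\cO/(\delta p^m)$ such that $\theta$ is a ring homomorphism, $\theta\circ\tr\trho=\tr\rho$, and
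\[ D(tt')=\theta(t)D(t')+\theta(t')D(t)\qquad(t,t'\in\bT). \]
Then there is an $\cO$-algebra homomorphism $\Xi:A\to\End_\cO(\cR)\otimes_\cO\cO_m[y]$ with
\[ \Xi(\trho(\gamma))\equiv R(\gamma)\bmod y\quad(\gamma\in\Gamma),\qquad \Xi(t)=\theta(t)+y\delta^2D(t)\quad(t\in\bT). \]
\end{proposition}
\begin{proof}
Put $g_i=\trho(\gamma_i)$. Let $\Delta\in\bT$ be the determinant of the matrix $(\tr g_ig_j)$, let $(c_{ij})$ be its adjugate, and put $g_i^\vee=\sum_jc_{ij}g_j$. Then $\theta(\Delta)=\delta$, and
\begin{equation}\label{eqn_cramer}
\Delta Z=\sum_i\tr(g_i^\vee Z)\,g_i\qquad(Z\in M_n(\widetilde{\bT})).
\end{equation}
Indeed, this is a polynomial identity with integer coefficients in the entries of $Z$ and the $g_i$. It suffices to check it over $\bC$ when $\Delta\neq0$, and then $(g_i)$ and $(g_i^\vee/\Delta)$ are dual bases.

Define a $\bT$-linear map $L:\bT[\Gamma]\to M_{n^2}(\bT)$ by $L(x)_{ij}=\tr(g_i^\vee\trho(x)g_j)$. Then $L(1)=\Delta$, and (\ref{eqn_cramer}) gives
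\begin{equation}\label{eqn_L}
L(x)L(x')=\Delta L(xx').
\end{equation}
Using $\theta$ on coefficients, extend $R$ to a ring homomorphism $\bT[\Gamma]\to M_{n^2}(\cO/(\delta p^m))$. The identity (\ref{eqn_cramer}) for $\rho$ shows that $\theta(L(x))=\delta R(x)$. Put
\[ R_1(x)=\delta D(L(x))-D(\Delta)\,\delta R(x). \]
Applying $D$ to (\ref{eqn_L}) and subtracting $2D(\Delta)\delta R(xx')$ from both sides, we get
\[ R_1(x)R(x')+R(x)R_1(x')=R_1(xx'). \]
For $t\in\bT$ we have $L(t)=t\Delta$, hence $R_1(t)=\delta^2D(t)$. So $R+yR_1$ is a ring homomorphism with the required values. If $\trho(x)=0$ then $L(x)=0$, whence $\delta R(x)=0$ and $R_1(x)=0$. The reduction of $R+yR_1$ modulo $p^m$ therefore factors through $A$.
\end{proof}

\section{Parahoric Hecke operators}\label{sec_hecke}

Fix a place $w\nmid p$ of $F$. Put $q=q_w$, $K_k=\GL_k(\cO_{F_w})$ and $K=K_n$. For $\lambda=(\lambda_1\geq\dots\geq\lambda_k\geq0)$ put $\varpi_w^\lambda=\diag(\varpi_w^{\lambda_i})$ and $T_\lambda=[K_k\varpi_w^\lambda K_k]$, and let $\deg T_\lambda$ be the number of single cosets in this double coset. The Hecke polynomial is
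\[ \sum_{i=0}^k(-1)^iq^{i(i-1)/2}\,T_{(1^i,0^{k-i})}X^{k-i}. \]
We say that a $K_k$-fixed vector has \emph{parameters} $\beta_1,\dots,\beta_k$ if the Hecke polynomial acts on it as $\prod_i(X-\beta_i)$. For the spherical vector of an irreducible unramified representation $\nu$, the parameters are the eigenvalues of Frobenius on $\rec^T(\nu)$.

Let $\Sat_\lambda=q^{-\sum_i(i-1)\lambda_i}P_\lambda(x_1,\dots,x_k;q^{-1})$, where $P_\lambda$ is the Hall--Littlewood polynomial. We use three facts from \cite[Ch.~III, \S 2 and Ch.~V, \S 2]{Mac95}.
\begin{itemize}
\item[(S1)] $T_\lambda$ acts by $\Sat_\lambda(\beta_1,\dots,\beta_k)$ on a vector with parameters $\beta_1,\dots,\beta_k$.
\item[(S2)] The $\Sat_\lambda$ form a basis of $\cO[x_1,\dots,x_k]^{S_k}$. Modulo $q-1$, $\Sat_\lambda$ is the monomial symmetric polynomial $m_\lambda$.
\item[(S3)] $\deg T_\lambda$ is a power of $q$ times $[k]!/\prod_{i\geq0}[k_i]!$. Here $k_i$ is the number of entries of $\lambda$ equal to $i$, and $[k]!=\prod_{j=1}^k(1+q+\dots+q^{j-1})$.
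\end{itemize}

Now write $n=n_1+n_2$ with $n_1\geq0$ and $n_2\geq1$. Let $P=M_PN_P$ be the block upper triangular parabolic with $M_P=\GL_{n_1}\times\GL_{n_2}$, and let $\overline{N}_P$ be the opposite unipotent radical. Let $J\subset K$ be the inverse image of $P(k(w))$. The determinant of the lower right block gives a homomorphism $J\to k(w)^\times$, with kernel $J_1$ say. We use it to view a character $\psi$ of $k(w)^\times$ as a character of $J$, and write $\mu^{J,\psi}$ for the $\psi$-eigenspace in a smooth representation $\mu$.

For $\lambda$ with $n_1$ entries, put $z_\lambda=\diag(\varpi_w^\lambda,1_{n_2})$. Define an $\cO$-linear map $\Sigma$ from $\cO[x_1,\dots,x_{n_1}]^{S_{n_1}}$ to the Hecke algebra of $J_1$ by
\[ \Sigma(\Sat_\lambda)=[J_1z_\lambda J_1]. \]
These operators commute with the diagonal matrices in $K$, so they preserve every space $\mu^{J,\psi}$. We have the Iwahori decomposition
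\[ J_1=(J_1\cap N_P)(J_1\cap M_P)(J_1\cap\overline{N}_P). \]
Conjugation by $z_\lambda$ maps the first factor into itself, with index $q^{n_2|\lambda|}$, where $|\lambda|=\sum_i\lambda_i$. Conjugation by $z_\lambda^{-1}$ maps the last factor into itself. It follows that
\begin{equation}\label{eqn_degree}
\#(J_1z_\lambda J_1/J_1)=[J_1:J_1\cap z_\lambda J_1z_\lambda^{-1}]=q^{n_2|\lambda|}\deg T_\lambda.
\end{equation}

\begin{proposition}\label{prop_ramified}
Let $\psi:k(w)^\times\to\Qpbar^\times$ be non-trivial, and let $\mu$ be an irreducible smooth representation of $\GL_n(F_w)$ with $\mu^{J,\psi}\neq0$. Then $\rec^T(\mu)=r_1\oplus r_2$, with zero monodromy, where $r_1$ is unramified of dimension $n_1$ and inertia acts on $r_2$ by the scalar $\psi\circ\Art^{-1}$. Each $\Sigma(s)$ acts on $\mu^{J,\psi}$ by the value of $s$ at the Frobenius eigenvalues of $r_1$.
\end{proposition}
\begin{proof}
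Let $J^+$ be the pro-unipotent radical of $J$. The projection to the unnormalized Jacquet module $\mu_{N_P}$ maps $\mu^{J^+}$ isomorphically onto $(\mu_{N_P})^{J^+\cap M_P}$ \cite[Proposition 6.7]{MP96}. Hence it identifies $\mu^{J,\psi}$ with $(\mu_{N_P})^{J\cap M_P,\psi}$.

This space lies in one Bernstein component $\nu$ of $\mu_{N_P}$ \cite{Ber84}. The cuspidal supports in $\nu$ consist of unramified characters on the factor $\GL_{n_1}$, and of characters extending $\psi$ on the factor $\GL_{n_2}$. Choose an irreducible quotient $\nu_1\otimes\nu_2$ of $\nu$. By Frobenius reciprocity, $\mu$ embeds in the unnormalized induction $\Ind_P^{\GL_n}(\nu_1\otimes\nu_2)$.

As $\psi\neq1$, no character in the support of $\nu_1$ is an unramified twist of one in the support of $\nu_2$. The induced representation is therefore irreducible \cite[Proposition 8.5]{Zel80}, and so equals $\mu$. For the same reason, the only term of the geometric lemma \cite[Lemma 2.12]{BZ77} that contributes to $\nu$ is $\nu_1\otimes\nu_2$ itself. Thus $\nu=\nu_1\otimes\nu_2$. Since $\nu^{J\cap M_P,\psi}\neq0$, the representation $\nu_1$ is unramified, and $\nu_2$ is the twist of an unramified representation by a character extending $\psi$. Allowing for the modulus character of $P$, we obtain the first assertion with
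\[ r_1=\rec^T(\nu_1\otimes|\det|^{-n_2}),\qquad r_2=\rec^T(\nu_2). \]

Let $x\in\mu^{J,\psi}$. Then $[J_1z_\lambda J_1]x$ is the integer (\ref{eqn_degree}) times the average of $z_\lambda x$ over $J_1$. The vector $z_\lambda x$ is fixed by $J_1\cap\overline{N}_P$, so in the Jacquet module this becomes an average over $J_1\cap M_P$. Thus $[J_1z_\lambda J_1]$ acts by the eigenvalue of $q^{n_2|\lambda|}T_\lambda$ on $\nu_1$. This is the eigenvalue of $T_\lambda$ on $\nu_1\otimes|\det|^{-n_2}$, and (S1) finishes the proof.
\end{proof}

Write $\tr_{K/J}=\sum_{g\in K/J}g$ for the trace from $J$-invariants to $K$-invariants.

\begin{proposition}\label{prop_trace}
For each $s\in\cO[x_1,\dots,x_{n_1}]^{S_{n_1}}$ there is $s^\sharp\in\cO[x_1,\dots,x_n]^{S_n}$ with the following properties.
\begin{enumerate}
\item If $f$ is a $K$-fixed vector with parameters $\beta_1,\dots,\beta_n$ in a smooth $\Qpbar$-representation of $\GL_n(F_w)$, then $\tr_{K/J}(\Sigma(s)f)=s^\sharp(\beta_1,\dots,\beta_n)f$.
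\item $s^\sharp\equiv\sum_Is((x_i)_{i\in I})\bmod(q-1)$, where $I$ runs over the subsets of $\{1,\dots,n\}$ of size $n_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By linearity we may take $s=\Sat_\lambda$. Let $j$ be the number of zero entries of $\lambda$, and put $\lambda'=(\lambda,0^{n_2})$. Both $\tr_{K/J}(\Sigma(s)f)$ and $T_{\lambda'}f$ are multiples of the average of $z_\lambda f$ over $K$. Comparing the multiples by (\ref{eqn_degree}), we see that (1) holds with
\[ s^\sharp=C_\lambda\Sat_{\lambda'},\qquad C_\lambda=[K:J]\,q^{n_2|\lambda|}\deg T_\lambda/\deg T_{\lambda'}. \]
Since $[K:J]=[n]!/([n_1]![n_2]!)$, (S3) shows that $C_\lambda$ is a power of $q$ times the Gaussian binomial coefficient $[j+n_2]!/([j]![n_2]!)$. So by (S2), $s^\sharp\equiv\binom{j+n_2}{j}m_{\lambda'}$ modulo $q-1$. This equals $\sum_Im_\lambda((x_i)_{i\in I})$, because the $n_1-j$ indices occurring in a monomial of $m_{\lambda'}$ are contained in exactly $\binom{j+n_2}{j}$ of the sets $I$.
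\end{proof}

\section{Irreducibility in characteristic 0}\label{sec_image}

\begin{proposition}\label{prop_span}
If $H\subset\GL_n(\Qpbar)$ is an irreducible subgroup, then the semisimple elements of $H$ span $M_n(\Qpbar)$.
\end{proposition}
\begin{proof}
We may work over $\bC$. The Zariski closure $\overline{H}$ of $H$ has reductive identity component, so it has a Zariski dense compact subgroup. The semisimple elements of $\overline{H}$ are therefore dense. They form a constructible set, which must contain a dense open subset $\Omega$, and $H\cap\Omega$ is again dense in $\overline{H}$. A linear form vanishing on $H\cap\Omega$ thus vanishes on $H$, and is zero by Burnside's theorem.
\end{proof}

\begin{proposition}\label{prop_coboundary}
Let $\rho:G_F\to\GL_n(E)$ be absolutely irreducible on $G_{F(\zeta_{p^\infty})}$, and let $\xi:G_F\to\ad\rho(1)$ be a cocycle. Suppose that (\ref{eqn_key}) holds for every $\sigma\in G_{F(\zeta_{p^\infty})}$ and every eigenvalue $\alpha\in\Qpbar$ of $\rho(\sigma)$. Then $\xi$ is a coboundary.
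\end{proposition}
\begin{proof}
Let $\sigma\in G_{F(\zeta_{p^\infty})}$ have semisimple image. Then $\rho(\sigma)=\sum_\alpha\alpha e_{\sigma,\alpha}$, so $\tr(\rho(\sigma)\xi(\sigma))=0$. If $\gamma\in\ker\rho\cap\ker\epsilon$, the same holds for $\gamma\sigma$, and $\xi(\gamma\sigma)=\xi(\gamma)+\xi(\sigma)$. Hence $\tr(\rho(\sigma)\xi(\gamma))=0$. By Proposition \ref{prop_span}, $\xi$ vanishes on $\ker\rho\cap\ker\epsilon$, so it factors through the $p$-adic Lie group $\Gamma=(\rho,\epsilon)(G_F)$.

The $\bQ_p[\Gamma]$-module $\Lie\Gamma\subset\ad\rho\oplus\bQ_p$ is semisimple, since tensor products of semisimple representations are semisimple in characteristic $0$. It surjects onto $\bQ_p$, so it contains an invariant element $(Z,1)$, and $Z$ is scalar by Schur's lemma. Exponentiating a small multiple gives a central element $z\in\Gamma$ which acts on $\ad\rho(1)$ by the scalar $\epsilon(z)\neq1$. We conclude as in Sah's lemma: the equality $\xi(z\gamma)=\xi(\gamma z)$ reads $(\epsilon(z)-1)\xi(\gamma)=(\gamma-1)\xi(z)$.
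\end{proof}

\section{Galois cohomology}\label{sec_cohomology}

In this section $\rho:G_F\to\GL_n(\cO)$ is a model of $r_{\pi,\iota}$, assumed absolutely irreducible over $E$. We take $E$ large enough that the pairing (\ref{eqn_pairing}) is defined over it, and put $W=\ad\rho\otimes E$. The trace form makes $W$ a self-dual $G_{F^+}$-module.

\begin{lemma}\label{lem_duality}
We have $\dim H^1_f(F^+,W)=\dim H^1_f(F^+,W(1))$.
\end{lemma}
\begin{proof}
By Poitou--Tate duality \cite[Ch.~II, \S 2.2]{FPR94}, the left side minus the right side is
\[ h^0(F^+,W)-h^0(F^+,W(1))+\sum_{v|p}\dim_E\bigl(D_{dR}(W|_{G_{F^+_v}})/\mathrm{Fil}^0\bigr)-\sum_{v|\infty}h^0(F_v^+,W). \]
The first term vanishes because $c$ acts by $-1$ on scalars. The second vanishes because $\rho$ and $\rho(1)$ have different determinants. Both sums equal $[F^+:\bQ]\,n(n-1)/2$: the first because $\rho$ has distinct Hodge--Tate weights at each embedding, the second because the pairings (\ref{eqn_pairing}) are symmetric.
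\end{proof}

Let $u$ be a finite place of $F$. If $u\nmid p$, we take $H^1_f(F_u,\cdot)$ to be the unramified classes and $H^1_g(F_u,\cdot)$ to be all classes. We use the following results.
\begin{itemize}
\item[(G1)] $H^1_f(F_u,W)$ and $H^1_f(F_u,W(1))$ are orthogonal under local duality \cite[Proposition 3.8]{BK90}.
\item[(G2)] $H^1_g(F_u,W)=H^1_f(F_u,W)$. This is a consequence of local-global compatibility \cite{Car12,Car14} and the genericity of $\pi_u$; see \cite[Lemma 1.1.3, Remark 1.2.9]{All16}.
\item[(G3)] Let $u|p$, and let $T$ be a $\bZ_p$-lattice with continuous $G_{F_u}$-action. Suppose that each $T/p^kT$ is a quotient of a stable lattice in a semistable representation, with Hodge--Tate weights bounded independently of $k$. Then $T[1/p]$ is semistable. This is the main theorem of \cite{Liu07}.
\end{itemize}

Let $\cR$ and $R$ be as in \S\ref{sec_algebra}, with $\Gamma=G_F$, and put $\ad R=\End_\cO(\cR)$. Cup products are formed using the trace form, and $\inv_u$ is the local invariant.

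\begin{lemma}\label{lem_limit}
Let $\zeta\in H^1(F_u,\ad R(1))$ be a class which lies in $H^1_f$ after inverting $p$. For each $m\geq1$ let $\kappa_m\in H^1(F_u,\ad R/p^m)$. If $u|p$, assume that the self-extension of $R/p^m$ defined by $\kappa_m$ is a quotient of a stable lattice in a semistable representation, with Hodge--Tate weights bounded independently of $m$. Then for each $k\geq1$,
\[ \inv_u(\kappa_m\cup\zeta)\equiv0\bmod p^k\qquad\text{for all sufficiently large }m. \]
\end{lemma}
\begin{proof}
Suppose that for some $k$ this fails for an infinite sequence of $m$. The groups $H^1(F_u,\ad R/p^j)$ are finite, with inverse limit $H^1(F_u,\ad R)$. Passing to a subsequence, we find $\kappa\in H^1(F_u,\ad R)$ such that, for each $j$, $\kappa$ and $\kappa_m$ have the same image in $H^1(F_u,\ad R/p^j)$ for large $m$.

The class $\kappa$ lies in $H^1_g$ after inverting $p$. This is vacuous if $u\nmid p$. If $u|p$, it follows from (G3), applied to the self-extension of $R$ defined by $\kappa$. As $\ad R\otimes E$ is a sum of copies of $W$, (G1) and (G2) show that $\inv_u(\kappa\cup\zeta)\in\cO$ is zero. Reducing modulo $p^k$ gives a contradiction.
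\end{proof}

\section{The main theorem}\label{sec_main}

\begin{theorem}\label{thm_main}
Let $F$ be a CM field, $(\pi,\chi)$ a regular algebraic, cuspidal, polarized automorphic representation of $\GL_n(\bA_F)$, $p$ a prime, and $\iota:\Qpbar\to\bC$ an isomorphism. If $\rho=r_{\pi,\iota}$ is irreducible on $G_{F(\zeta_{p^\infty})}$, then $H^1_f(F^+,\ad\rho)=0$.
\end{theorem}
\begin{proof}
We first make the standard reduction to the case where:
\begin{itemize}
\item $\pi$ is conjugate self-dual, and the multiplier in (\ref{eqn_pairing}) is $\epsilon^{1-n}$;
\item $F/F^+$ is unramified at all finite places;
\item each place $u$ of $F$ which divides $p$, or at which $\pi$ is ramified, is split over $F^+$, and $\pi_u$ has a non-zero Iwahori-fixed vector.
\end{itemize}
The first condition is achieved by twisting by an algebraic Hecke character \cite[Lemma 4.1.4]{CHT08}, which does not change the $G_{F^+}$-module $\ad\rho$.

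The compact $p$-adic Lie group $(\rho,\epsilon)(G_F)$ has open Frattini subgroup. So there is a finite Galois extension $F'/F^+$ containing $F$ such that, if $L^+/F^+$ is linearly disjoint from $F'$ and $L=L^+F$, then $(\rho,\epsilon)(G_L)=(\rho,\epsilon)(G_F)$. By \cite[Lemma 4.1.2]{CHT08} we can take $L^+/F^+$ soluble and totally real, with prescribed Galois completions at finitely many finite places. Then $\rho$ is irreducible on $G_{L(\zeta_{p^\infty})}$, and so the base change of $\pi$ to $L$ \cite{AC89} is cuspidal. Taking the completions large enough at the places above $p$ and the places where $F$ or $\pi$ ramifies, we obtain the other two conditions over $L$. Restriction embeds $H^1_f(F^+,\ad\rho)$ in $H^1_f(L^+,\ad\rho)$, so we may replace $F$ by $L$.

Under these conditions, let $\xi$ be a cocycle with class in $H^1_f(F^+,W(1))$. We prove below (Proposition \ref{prop_key}) that $\xi$ satisfies (\ref{eqn_key}). By Proposition \ref{prop_coboundary}, its class vanishes on $G_F$, hence on $G_{F^+}$. The theorem then follows from Lemma \ref{lem_duality}.
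\end{proof}

\subsection{Start of the proof}\label{subsec_start}

Keep the three conditions above. Fix $\xi$, an element $\sigma\in G_{F(\zeta_{p^\infty})}$, and an eigenvalue $\alpha$ of $\rho(\sigma)$. Enlarge $E$ so that it contains $\alpha$ and the image of every embedding of $F$. Let $n_2$ be the multiplicity of $\alpha$, put $n_1=n-n_2$, and write
\[ \det(X-\rho(\sigma))=h_1h_2,\qquad h_2=(X-\alpha)^{n_2},\qquad h_1(\alpha)\neq0. \]
Let $\cR$, $R$ and $\delta$ be as in \S\ref{sec_algebra}. Choose $g_1,g_2\in\cO[X]$ such that $g_1h_1+g_2h_2$ is a non-zero constant $d$, and put
\[ e=(g_1h_1)(\rho(\sigma))=d\,e_{\sigma,\alpha}\in\cR. \]

Fix a complex conjugation $c$. The formula $\gamma^*=\epsilon^{1-n}(\gamma)\,c\gamma^{-1}c$ defines an anti-involution of the group algebra of $G_F$ over any $\cO$-algebra. By (\ref{eqn_pairing}) we have $\rho(\gamma^*)=\rho(\gamma)^\dagger$. Hence $\cR$ is a $G_{F^+}$-stable lattice in $W$, and for this action $R:\cR\to\ad R$ is $G_F$-equivariant. After scaling $\xi$ we may assume that it takes values in $\cR(1)$.

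Let $S$ be a finite set of finite places of $F^+$, all split in $F$. We require that it contain the places above $p$, the places below the ramification of $\pi$, and at least one place prime to $p$. Let $G$ be the unitary group over $F^+$ of the form $\sum_ix_ix_i^c$. It is compact at infinity and unramified at all finite places. If $v=uu^c$ splits in $F$, we identify $G(F_v^+)$ with $\GL_n(F_u)$, and write $\mu_u$ for the resulting local component of an automorphic representation $\mu$ of $G$.

We use the following facts. They follow from base change and descent \cite[\S 5]{Lab11}, together with \cite[Theorem 2.1.1]{BLGGT} and \cite{Car12,Car14}; see \cite[\S 1]{NT21} and \cite[Theorem 2.3]{Gue11}.
\begin{itemize}
\item[(A1)] There is an automorphic representation $\Pi$ of $G(\bA_{F^+})$, unramified at the finite places outside $S$, with $\Pi_u\cong\pi_u$ for every split $u$.
\item[(A2)] Every automorphic representation $\mu$ of $G(\bA_{F^+})$ has a semisimple Galois representation $r_\mu:G_F\to\GL_n(\Qpbar)$ with $r_\mu^c\cong r_\mu^\vee\otimes\epsilon^{1-n}$. It is unramified above the places prime to $p$ where $\mu$ is unramified. It is de Rham above $p$, with Hodge--Tate weights determined by $\mu_\infty$. For every split $u$ we have $\WD(r_\mu|_{G_{F_u}})^{F\text{-}ss}\cong\rec^T(\mu_u)$.
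\end{itemize}

Choose an open compact subgroup $U=\prod_vU_v$ with $(\Pi^\infty)^U\neq0$, hyperspecial outside $S$ and Iwahori above $p$. At split places outside $S$ we take $U_v=\GL_n(\cO_{F_u})$. Shrinking $U$ at a place of $S$ prime to $p$, we arrange that it acts freely on $G(F^+)\backslash G(\bA^\infty_{F^+})$. It has finitely many orbits.

Let $\cV$ be a $U_p$-stable $\cO$-lattice in the algebraic representation corresponding to $\Pi_\infty^\vee$. Let $\cS_U$ be the finite free $\cO$-module of functions
\[ \varphi:G(F^+)\backslash G(\bA_{F^+}^\infty)\to\cV,\qquad\varphi(xg)=g_p^{-1}\varphi(x)\quad(g\in U). \]
Then $\cS_U\otimes\Qpbar=\bigoplus_\mu(\mu^\infty)^U$, the sum being over the automorphic representations with $\mu_\infty\cong\Pi_\infty$, counted with multiplicity.

For each split $u$ not above $S$ let $P_u(X)$ be the Hecke polynomial at $u$. The coefficients of the $P_u$ are simultaneously diagonalizable on $\cS_U\otimes\Qpbar$. By (A1) we can therefore choose $f\in\cS_U$ and an $\cO$-linear form $\ell_0:\cS_U\to\cO$, on both of which each $P_u(X)$ acts as $\det(X-\rho(\Frob_u))$, such that $\ell_0(f)\neq0$. Put
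\[ a=h_1(\alpha)^{2n_2}\,\ell_0(f)\in\cO-\{0\}. \]
The constants $a$, $d$ and $\delta$ are now fixed.

\subsection{A derivation of the Hecke algebra}

Let $m\geq1$, and choose $N$ with $p^N\in a\delta p^m\cO$. By the Chebotarev density theorem there is a place $v=ww^c\notin S$ of $F^+$, split in $F$, with a decomposition group $G_{F_w}\subset G_F$ and a Frobenius lift $\phi\in G_{F_w}$ such that
\begin{equation}\label{eqn_chebotarev}
q_w\equiv1\bmod p^{N+1},\qquad\rho(\phi)\equiv\rho(\sigma)\bmod p^N\cR,\qquad\xi(\phi)\equiv\xi(\sigma)\bmod p^N\cR.
\end{equation}
We use the notation of \S\ref{sec_hecke} for $w$ and $(n_1,n_2)$. Choose $\tau\in I_{F_w}$ such that $\Art^{-1}(\tau)$ reduces to a generator of $k(w)^\times$. Then $\tau$ generates the maximal pro-$p$ quotient of $I_{F_w}$. Put
\[ \Lambda=\cO[Y]/(1+Y+\dots+Y^{p^{N+1}-1}), \]
and let $\Psi:k(w)^\times\to\Lambda^\times$ send this generator to $Y$. We need two properties of $\Lambda$. First, $\Lambda\otimes_\cO\Qpbar$ is a product of copies of $\Qpbar$, and in each of them $\Psi$ becomes a \emph{non-trivial} character $\psi$. Second, $Y\mapsto1+y$ defines a homomorphism $\Lambda\to\cO_N[y]$, because $p^N$ divides both $p^{N+1}$ and $\binom{p^{N+1}}{2}$.

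For an $\cO$-algebra $B$, define $\cS(B)$ like $\cS_U$, but with values in $\cV\otimes B$ and with invariance at $v$ required only under some open subgroup. It is a smooth $B[\GL_n(F_w)]$-module, and $\cS(\cO)^K=\cS_U$. Put
\[ \cM=\cS(\Lambda)^{J,\Psi}. \]
Since $U$ acts freely, evaluation at representatives of the $U^vJ$-orbits identifies $\cM$ with a finite sum of copies of $\cV\otimes\Lambda$. So $\cM$ is free over $\Lambda$, and its formation commutes with change of coefficients. In particular we have Hecke-equivariant identifications
\begin{equation}\label{eqn_M}
\overline{\cM}:=\cM/(p^N,Y-1)=\cS(\cO)^J/p^N,\qquad
\cM\otimes_\cO\Qpbar=\bigoplus_{(\psi,\mu)}(\mu^{\infty,v})^{U^v}\otimes\mu_w^{J,\psi}.
\end{equation}
We keep only the finitely many non-zero summands.

Let $\bT\subset\End_\Lambda(\cM)$ be the $\Lambda$-algebra generated by the operators $\Sigma(s)$ and the coefficients of the $P_u(X)$, for split $u$ not above $S\cup\{v\}$. By Proposition \ref{prop_ramified}, $\bT$ acts by scalars on each summand in (\ref{eqn_M}), and $s\mapsto\Sigma(s)$ is a \emph{ring} homomorphism to $\bT$. So for a large enough finite extension $\cO'$ of $\cO$ we have
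\[ \bT\subset\widetilde{\bT}=\prod_{(\psi,\mu)}\cO',\qquad\trho=(r_\mu):G_F\to\GL_n(\widetilde{\bT}). \]
Let $A$ be the image of $\bT[G_F]$ in $M_n(\widetilde{\bT})$. By (A2), $\det(X-\trho(\Frob_u))=P_u(X)$ for the places $u$ just considered. Their Frobenius elements are dense in the Galois group of the maximal extension of $F$ unramified outside $S\cup\{v\}$. Hence $\det(X-\trho(\gamma))\in\bT[X]$ for all $\gamma\in G_F$.

Define a monic polynomial, by applying $\Sigma$ to coefficients:
\[ H_1(X)=\Sigma\Bigl(\prod_{i=1}^{n_1}(X-x_i)\Bigr)\in\bT[X]. \]

\begin{lemma}\label{lem_relations}
We have $\det(X-\trho(\phi))=H_1H_2$ for a monic polynomial $H_2\in\bT[X]$. The following elements of $\bT[G_F]$ map to zero in $A$:
\[ H_1(\phi)(\tau-Y),\quad H_2(\phi)(\tau-1),\quad H_1(\phi^*)(\tau^*-Y),\quad H_2(\phi^*)(\tau^*-1). \]
\end{lemma}
\begin{proof}
Consider one factor $(\psi,\mu)$. By (A2) and Proposition \ref{prop_ramified}, $r_\mu|_{G_{F_w}}$ is a direct sum of two representations, on which $\tau$ acts by the scalars $1$ and $Y$. The characteristic polynomial of $\phi$ on the first is $H_1$. So the remainder of $\det(X-\trho(\phi))$ on division by $H_1$ vanishes in every factor, and the quotient $H_2$ is the characteristic polynomial of $\phi$ on the second summand.

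By the Cayley--Hamilton theorem, the first two elements map to zero, and so do the same products taken in the opposite order. By (A2), $r_\mu(x^*)$ is conjugate to the transpose of $r_\mu(x)$ for each $x\in\bT[G_F]$. So $*$ preserves the kernel of $\bT[G_F]\to A$, which gives the last two relations.
\end{proof}

\begin{proposition}\label{prop_derivation}
There are maps $\theta,D:\bT\to\cO/(\delta p^m)$ satisfying the hypotheses of Proposition \ref{prop_cramer}, with
\[ \theta(H_1)=h_1,\qquad\theta(H_2)=h_2,\qquad\theta(Y)=1,\qquad D(Y)=a. \]
\end{proposition}
\begin{proof}
Regard $f$ as an element of $\overline{\cM}$, and put $\ell=\ell_0\circ\tr_{K/J}:\overline{\cM}\to\cO_N$. Let $\fa$ be the ideal of those $t\in\bT$ with $tf=0$ and $\ell\circ t=0$. It contains $p^N$ and $Y-1$. By the choice of $f$ and $\ell_0$, and the density of Frobenius elements,
\begin{equation}\label{eqn_charpoly}
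\det(X-\trho(\gamma))\equiv\det(X-\rho(\gamma))\bmod\fa\qquad(\gamma\in G_F).
\end{equation}
Taking $\gamma=\phi$ and using (\ref{eqn_chebotarev}), we find that $H_1H_2\equiv h_1h_2\bmod\fa$. Put $b=H_1(\alpha)^{n_2}$. Lemma \ref{lem_factor} gives $bH_i\equiv bh_i\bmod\fa$ for $i=1,2$. The $\cO$-algebra $\bT$ is generated by $Y$ and the coefficients of $H_1$ and the $P_u$. So for every $t\in\bT$ there is $\theta(t)\in\cO$ with
\begin{equation}\label{eqn_eigen}
bt\equiv\theta(t)b\bmod\fa.
\end{equation}

Since $\Sigma$ is multiplicative on $\cM$, we have $b^2=\Sigma(s)$ with $s=\prod_{i=1}^{n_1}(\alpha-x_i)^{2n_2}$. Let $\beta_1,\dots,\beta_n$ be the eigenvalues of $\rho(\sigma)$. Modulo $p^N$, a symmetric polynomial over $\cO$ takes the same value on them as on the eigenvalues of $\rho(\phi)$, which are the parameters of $f$ at $w$. Proposition \ref{prop_trace} therefore gives, in $\cO_N$,
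\begin{equation}\label{eqn_a}
\ell(b^2f)=\sum_Is((\beta_i)_{i\in I})\,\ell_0(f)=h_1(\alpha)^{2n_2}\ell_0(f)=a,
\end{equation}
as only the set $I=\{i:\beta_i\neq\alpha\}$ contributes. In particular, if $x\in\cO$ and $xb\in\fa$, then $xa\in p^N\cO$, so $x\in\delta p^m\cO$. Thus (\ref{eqn_eigen}) determines $\theta(t)$ modulo $\delta p^m$, and $\theta:\bT\to\cO/(\delta p^m)$ is an $\cO$-algebra homomorphism. It has the stated values, and $\theta\circ\tr\trho=\tr\rho$ by (\ref{eqn_charpoly}).

A basis of $\cM$ over $\Lambda$ identifies $\cM\otimes_\Lambda\cO_N[y]$ with $\overline{\cM}\oplus y\overline{\cM}$. An element $t\in\bT$ acts as $t_0+yt_1$, where $t_0,t_1\in\End_\cO(\overline{\cM})$ and $t_0$ is the usual action on $\overline{\cM}$. Define
\[ D(t)=\ell(b_0t_1b_0f)\bmod\delta p^m. \]
We have $(tt')_1=t_0t'_1+t_1t'_0$. By (\ref{eqn_eigen}), $\ell b_0t_0=\theta(t)\ell b_0$ and $t'_0b_0f=\theta(t')b_0f$. Hence $D(tt')=\theta(t)D(t')+\theta(t')D(t)$. Finally, $Y$ acts as $1+y$, so $D(Y)=\ell(b^2f)=a$ by (\ref{eqn_a}).
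\end{proof}

\subsection{Reciprocity}

Apply Proposition \ref{prop_cramer} to $\theta$ and $D$, and write
\[ \Xi(\trho(\gamma))=(1+y\kappa_m(\gamma))R(\gamma). \]
This defines a cocycle $\kappa_m:G_F\to\ad R/p^m$. It is continuous, and unramified outside the places above $S\cup\{v\}$, because $\trho$ is.

\begin{lemma}\label{lem_class}
\begin{enumerate}
\item As $m$ varies, the classes $\kappa_m$ satisfy the hypothesis of Lemma \ref{lem_limit} at each $u|p$.
\item We have $d\,\kappa_m(\tau)=a\delta^2R(e)$ and $d\,\kappa_m(c\tau c)=a\delta^2R(-e^\dagger)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The self-extension defined by $\kappa_m$ is $\cR\otimes\cO_m[y]$, with $G_F$ acting through $\Xi$. It is a finite $A$-module, and so a quotient of a finite sum of copies of $A$. Under left multiplication, $A$ is a lattice in a subrepresentation of $\bigoplus r_\mu^{\oplus n}$. Each $\mu$ has Iwahori level above $p$ and $\mu_\infty\cong\Pi_\infty$. So by (A2) the $r_\mu$ are semistable, with Hodge--Tate weights independent of $m$. This proves (1).

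We have $\Xi(Y)=1+ya\delta^2$ and $\Xi(\trho(\tau))=1+y\kappa_m(\tau)$. Applying $\Xi$ to the first two relations of Lemma \ref{lem_relations} and using (\ref{eqn_chebotarev}), we obtain
\[ h_1(R(\sigma))\,(\kappa_m(\tau)-a\delta^2)=0,\qquad h_2(R(\sigma))\,\kappa_m(\tau)=0. \]
Multiply these on the left by $g_1(R(\sigma))$ and $g_2(R(\sigma))$ and add. The result is $d\,\kappa_m(\tau)=a\delta^2R(e)$. Since $\rho(\phi^*)\equiv\rho(\sigma)^\dagger\bmod p^N\cR$, the last two relations give $d\,\kappa_m(\tau^*)=a\delta^2R(e^\dagger)$ in the same way. As $\tau^*=(c\tau c)^{-1}$, this proves (2).
\end{proof}

The next proposition completes the proof of Theorem \ref{thm_main}.

\begin{proposition}\label{prop_key}
We have $\tr(e_{\sigma,\alpha}\,\xi(\sigma))=0$.
\end{proposition}
\begin{proof}
Let $\zeta=R\circ\xi\in H^1(F,\ad R(1))$. The local invariants of $\kappa_m\cup\zeta\in H^2(F,\cO_m(1))$ sum to zero. They vanish at the infinite places, which are complex, and at the finite places not above $S\cup\{v\}$, where both classes are unramified. So
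\begin{equation}\label{eqn_reciprocity}
\inv_w(\kappa_m\cup\zeta)+\inv_{w^c}(\kappa_m\cup\zeta)=-\sum_{u|S}\inv_u(\kappa_m\cup\zeta).
\end{equation}

We compute the left side. Since $q_w\equiv1\bmod p^m$, there is a character $\eta:G_{F_w}\to\bZ/p^m\bZ$ with $\eta(\tau)=1$. The element $e$ commutes with $\rho(\sigma)$, so by (\ref{eqn_chebotarev}) its image in $\cR/p^m$ is fixed by $G_{F_w}$. We thus have a class $x=\eta\cdot e\in H^1(F_w,\cR/p^m)$. Its conjugate ${}^cx\in H^1(F_{w^c},\cR/p^m)$ takes the value $c\cdot e=-e^\dagger$ at $c\tau c$.

By Lemma \ref{lem_class}(2), $d\,\kappa_m$ differs by an unramified class from $a\delta^2R(x)$ at $w$, and from $a\delta^2R({}^cx)$ at $w^c$. Unramified classes pair trivially with $\zeta$. Since $\tr\circ R=n\tr$, it follows that $d$ times the left side of (\ref{eqn_reciprocity}) is
\[ na\delta^2\bigl(\inv_w(x\cup\xi)+\inv_{w^c}({}^cx\cup\xi)\bigr). \]
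The two invariants here are equal, by transport of structure, because $\xi$ is a cocycle on $G_{F^+}$ and the trace form on $\cR$ is $G_{F^+}$-invariant.

Now $x\cup\xi=\eta\cup\tr(e\xi)$, and $\tr(e\xi)$ is the unramified homomorphism $G_{F_w}\to\cO_m(1)$ sending $\phi$ to $\tr(e\xi(\phi))=\tr(e\xi(\sigma))$. Local duality pairs $H^1(F_w,\bZ/p^m\bZ)/H^1_{ur}$ perfectly with $H^1_{ur}(F_w,\mu_{p^m})$, and $\eta$ generates the first of these groups. So $\inv_w(x\cup\xi)$ is a unit times $\tr(e\xi(\sigma))$.

We have shown that, modulo $p^m$, the element
\[ 2na\delta^2\tr(e\,\xi(\sigma))\in\cO \]
is a multiple of $\sum_{u|S}\inv_u(\kappa_m\cup\zeta)$. This element does not depend on $m$. By Lemmas \ref{lem_limit} and \ref{lem_class}(1), the sum is divisible by any given power of $p$ once $m$ is large. Hence the element is zero. Since $a\delta d\neq0$ and $e=d\,e_{\sigma,\alpha}$, the proposition follows.
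\end{proof}

\end{document}
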